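\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{3mm}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathfrak m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
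\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The monodromy of a plane curve singularity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A theorem of L\^e asserts that the monodromy of an irreducible complex plane curve singularity has finite order. In characteristic $p$ the monodromy is a Galois representation, which may be wildly ramified and depends on the equation chosen for the curve. We prove that L\^e's theorem holds in every characteristic for the equations with the smallest Milnor number, hence for a general equation of any branch. We then show that it fails for special equations, for every prime $p$, and that the failure is governed by the $F$-jumping numbers of the curves having maximal contact with the branch. This gives a necessary condition for a branch to have an equation with infinite monodromy, which is also sufficient when the generators of its semigroup grow at an explicit rate. For the semigroups $\langle 2p,3p,v\rangle$, infinite monodromy occurs exactly when $p\equiv 1 \bmod 3$ and $v>7p$.
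\medskip

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\M$ be the maximal ideal of $\R=k[[X,Y]]$. A reduced series $f\in\M$ defines a curve $(f)$, whose {\em equations} are the series $uf$ with $u\in\R^*$. The curve is a {\em branch} if $f$ is irreducible. We write $J(f)=\langle f_X,f_Y\rangle$ and $\mu(f)=\dim_k\R/J(f)$, and we let $\tmu(f)$ be the Hilbert--Samuel multiplicity of $\langle f\rangle+J(f)$.

The Milnor number $\mu$ changes with the equation. Hefez, Rodrigues and Salom\~ao (\cite{HRS}, Theorem 3.4 and Corollary 3.5) proved that $\tmu(f)$ is the least of the numbers $\mu(uf)$, that it is attained when $u$ is general modulo $\M^2$, and that
\begin{equation}\label{minimal}
\mu(f)=\tmu(f)\ \Longleftrightarrow\ f\in\overline{J(f)},
\end{equation}
where the bar denotes integral closure. We call an equation {\em minimal} if it satisfies these conditions. In characteristic zero all equations are minimal.

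Suppose that $\mu(f)<\infty$. Put $K=k((s))$ and regard $\R$ as a $k[[s]]$-algebra by $s\mapsto f$. Since $f$ is finitely determined for right equivalence (cf. \cite{BGM}), we may assume that it is a polynomial. Let $H(f)$ be its space of $\ell$-adic vanishing cycles at the origin, for a prime $\ell\neq p$. This is a representation of $\Gal(K^{\rm sep}/K)$, called the {\em monodromy} of $f$. By Artin approximation, it depends only on the $k[[s]]$-algebra $\R$. Whenever we speak of the monodromy of an equation, its Milnor number is understood to be finite.

By Grothendieck's monodromy theorem, an open subgroup acts unipotently on $H(f)$, with a logarithm $N$ such that $N^2=0$ (cf. \cite{SGA}). So
\[
t(f)=\operatorname{rank} N
\]
is the number of Jordan blocks of size two, and the monodromy is finite if and only if $t(f)=0$.

Over $\mathbb C$, L\^e \cite{Le} proved that $t(f)=0$ for every branch. A'Campo \cite{AC} found reducible curves with $t(f)>0$, and the reducible case was worked out by Durfee \cite{Du} and by Eisenbud and Neumann \cite{EN}. The following example shows that something new happens in positive characteristic.

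\begin{example}\label{seven}
Let $p=7$ and $h=Y^2-X^3$. The series $f=h^7+X^{25}$ defines a branch with semigroup of values $\langle 14,21,50\rangle$. Its equation $(1+Y)f$ has finite monodromy, while the monodromy of its equation $(1+X^2Y-3h)f$ has at least six Jordan blocks of size two.
\end{example}

Our main result, Theorem \ref{main}, is that {\em every minimal equation of a branch has finite monodromy}. There is no restriction on $p$, on the semigroup, or on the wild ramification. For a minimal equation of a reducible curve, the same theorem gives the complex value of $t(f)$, provided that $p$ does not divide certain integers read on the paths joining the branches in the resolution graph.

The other equations are studied in Section 5. Let $\langle v_0,\ldots,v_g\rangle$ be the semigroup of a branch and let $e_j=\gcd(v_0,\ldots,v_j)$. By Theorem \ref{criterion}, infinite monodromy requires that, for some $j$ with $1\leqslant j<g$, the $j$-th curve of maximal contact have an $F$-jumping number $a/(q-1)<1$, where $q$ is a power of $p$ dividing $e_j$. Conversely, such a number produces an equation with infinite monodromy once $v_{j+1}$ passes an explicit bound. In particular, L\^e's theorem holds for all equations if $p\nmid\gcd(v_0,v_1)$, while $t(f)$ is unbounded on branches in each characteristic. We do not determine the best bound in general, but Theorem \ref{cusp} does so for the semigroups $\langle 2e,3e,v\rangle$ with $p^2\nmid e$. There the answer depends on whether the elliptic curve $y^2=x^3+1$ is ordinary.

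The method is the following. In Section 2 we show that, for a branch, a Jordan block arises exactly when $f$ can be written as a power series in a function $\pi$ along an exceptional curve, with $\pi$ failing to extend to a certain point. In Section 3 we attach an Artin--Schreier covering, and then an $F$-jumping number, to this situation. In Section 4 we differentiate the relation between $f$ and $\pi$ and contradict (\ref{minimal}). The construction of equations with infinite monodromy is carried out in Section 6.

Earlier work on $H(f)$ in positive characteristic has centered on Deligne's formula, which says that $\mu(f)$ is the dimension of $H(f)$ plus its Swan conductor (\cite{SGA}, Expos\'e XVI; see also \cite{MW}). Conditions for the Swan conductor to vanish were given in \cite{BGM}, \cite{Ng}, \cite{GBP} and \cite{HRS}; the last paper proves that it vanishes for a branch if $p\nmid v_0\cdots v_g$. See also \cite{AB}. Tameness for degenerations of curves was characterized by T. Saito \cite{Sa}, and regular models in the wild case were studied by Lorenzini \cite{Lo}. We know of no earlier treatment of L\^e's theorem in the presence of wild vanishing cycles. The use of the Frattini quotient of a $p$-group to exclude loops, in Proposition \ref{cover}, is modeled on Raynaud's work on $p$-coverings of curves \cite{Ra}. \'Etale $p$-coverings of punctured surface singularities go back to Artin \cite{Ar}.

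\section{Counting the Jordan blocks}

In this section $\mu(f)<\infty$ and $r$ is the number of branches of $(f)$. A {\em model} is a normal scheme, projective and birational over $\spec\R$.

Let $L=k((\pi))$ be a finite Galois extension of $K$ with group $G$, and write $s=\varphi(\pi)$. The ring
\[
\R_L=\R\otimes_{k[[s]]}k[[\pi]]=k[[X,Y,\pi]]/\langle f-\varphi(\pi)\rangle
\]
has at most an isolated singularity, so it is normal. A {\em good resolution} is a $G$-equivariant resolution $\cY\to\spec\R_L$, not an isomorphism, on which the support of $f=0$ has simple normal crossings and no two distinct conjugate components meet. By resolution of surfaces, there are good resolutions dominating any given model. Let $\Delta$ be the dual graph of $f=0$ on $\cY$. As $\R_L/\pi\R_L=\R/f\R$, each branch of $f$ gives a single vertex of $\Delta$, fixed by $G$ and of valency one. We call these vertices {\em arrows}.

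\begin{proposition}\label{graph}
If $L$ is large enough, then $t(f)$ is the first Betti number $b_1(\Delta)$, for every good resolution.
\end{proposition}
\pf We may assume that $f$ is a polynomial. Add to it a general combination of all the monomials with degree between $n$ and $d$, where $d\gg n\gg0$. This does not change its right equivalence class. By Bertini's theorem for immersions, the projective curve $C$ defined by the new $f$ is smooth away from the origin. It is irreducible, since otherwise it would be the union of two curves with intersection number at least $d-1$ at the origin.

Let $\cC$ be the projective curve $f=s$ over $k[[s]]$. Since it is proper and $\mu(f)<\infty$, it is smooth over $k[[s]]$ away from the origin. Since $C$ is integral, the sequence of vanishing cycles reads
\[
0\to H^1(C)\to H^1(\cC_{\overline K})\to H(f)\to 0.
\]
Take $L$ such that the generic fiber has semistable reduction over $L$. A good resolution gives a regular model of this curve over $k[[\pi]]$. The dual graph of its special fiber $D$ is obtained from $\Delta$ by identifying the $r$ arrows.

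The image of $N$ on $H^1(\cC_{\overline K})$ is the subspace $W\subset H^1(D)$ of the classes vanishing on the normalizations of all components of $D$. This is the Picard--Lefschetz formula for a semistable model (\cite{SGA}, Expos\'es IX and XV), and it is unaffected by blowing up points. Hence $\dim W=b_1(\Delta)+r-1$. The space $W\cap H^1(C)$ is the kernel of the pull-back to the normalization of $C$, so it has dimension $r-1$. The result follows. \cqd

We now describe $\Delta$ in terms of $\R$. A {\em flag} is a pair $(E,x)$, where $E$ is an exceptional curve of a sequence of point blow-ups of $\spec\R$ and $x$ is a closed point of $E$. Let $v_E$ be the valuation of $E$, and let $\cX_E$ be the model obtained by contracting all the other exceptional curves. Since the exceptional curves form a tree, $E$ maps injectively to $\cX_E$. We denote by $\cB$ the completed local ring of $\cX_E$ at $x$, by $\cF$ its field of fractions, and by $\cK$ the completion of $\cF$ with respect to $v_E$.

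If $\varpi,\tau$ are coordinates at $x$ on a regular model, with $E=\{\varpi=0\}$, then $\cK=k((\tau))((\varpi))$. This field carries a henselian valuation $w$ with values in $\ZZ^2$, given by $w(\varpi^i\tau^j)=(i,j)$. Let $d(E,x)$ be the greatest common divisor of the two coordinates of $w(f)$.

We have $K\subset\cF\subset\cK$. Let
\[
K_x\subset K_w
\]
be the separable algebraic closures of $K$ in $\cF$ and in $\cK$, respectively. If $k((\pi))\subset K_w$ has degree $n$ over $K$, then $w(f)=n\,w(\pi)$. Therefore,
\begin{equation}\label{divides}
[K_w:K]\ \text{ divides }\ d(E,x).
\end{equation}
If $d=d(E,x)$ is prime to $p$, then $K_w=K(f^{1/d})$ by Hensel's lemma.

\begin{lemma}\label{count}
Let $\cY_E$ be the normalization of $\cX_E$ in $\Frac\R_L$. The inverse image of $E$ in $\cY_E$ has $[K_w\cap L:K]$ analytic branches over $x$, and each point over $x$ lies on $[K_w\cap L:K_x\cap L]$ of them.
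\end{lemma}
\pf The points over $x$ correspond to the factors of $\cF\otimes_KL$, and the branches to the factors of $\cK\otimes_KL$. The group $G$ is transitive on both sets. \cqd

\begin{definition}
A flag $(E,x)$ is {\em unmarked} if the strict transform of $f$ on $\cX_E$ does not pass through $x$. It {\em splits} if it is unmarked and $K_w\neq K_x$.
\end{definition}

Let $\Gamma$ be the dual graph of the total transform of $f$ on an embedded resolution, arrows included, and let $\Gamma_0$ be the smallest subtree containing the arrows. For an edge $\varepsilon$, let $d_\varepsilon$ be the greatest common divisor of the multiplicities of $f$ at its two ends. For a vertex $E$, let $d_E$ be the greatest common divisor of the multiplicities at $E$ and at all its neighbors in $\Gamma$. Put
\[
t_0(f)=\sum_{\varepsilon\in\Gamma_0}(d_\varepsilon-1)-\sum_{E\in\Gamma_0}(d_E-1).
\]
A further blow-up either leaves $\Gamma_0$ unchanged or subdivides one of its edges $\varepsilon$, and then the new vertex and edges carry the number $d_\varepsilon$. So $t_0(f)$ depends only on the equisingularity class of $(f)$. For a branch, $\Gamma_0$ is a single arrow and $t_0(f)=0$.

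\begin{proposition}\label{blocks}
\begin{enumerate}[{\rm (i)}]
\item For every unmarked flag, $t(f)\geqslant[K_w:K_x]-1$.
\item If no flag splits and $p\nmid d_\varepsilon$ for all edges $\varepsilon$ of $\Gamma_0$, then $t(f)=t_0(f)$.
\end{enumerate}
In particular, an irreducible $f$ has finite monodromy if and only if no flag splits.
\end{proposition}
\pf (i) We may assume that $n=[K_w:K_x]>1$. Take a large $L\supset K_w$ and a good resolution $\cY$ dominating $\cY_E$. The fibers of $\cY\to\cY_E$ are connected.

Some branch of $f$ meets $E$ at a point $x_0\neq x$ of $\cX_E$. Its unique lift is fixed by $G$, so there is only one point $y_0$ over $x_0$, and all the curves over $E$ contain it. Hence these curves, together with the fiber over $y_0$, span a connected subgraph of $\Delta$. A point $y$ over $x$ lies on $n$ branches, which are separated on $\cY$. So the fiber over $y$ spans a second connected subgraph, disjoint from the first and joined to it by $n$ edges. Thus $b_1(\Delta)\geqslant n-1$.

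(ii) Take a large $L$ containing the fields $K(f^{1/d_\varepsilon})$, $\varepsilon\in\Gamma_0$, and a good resolution $\cY$ dominating the embedded resolution. The dual graph of $f=0$ on the model $\cY/G$ is $\Gamma'=\Delta/G$. It is a tree, because a cycle would persist on an embedded resolution dominating $\cY/G$. The subtree $\Gamma'_0$ spanned by its arrows is a subdivision of $\Gamma_0$.

Consider an edge of $\Gamma'$ outside $\Gamma'_0$, and let $E$ be its end nearest to $\Gamma'_0$. If $E$ is an arrow, the only edge of $\Delta$ above it ends at a vertex of valency one. Otherwise the edge defines an unmarked flag $(E,x)$, and the curves beyond it are those contracted to $x$ in $\cX_E$. Each connected component of their inverse image is the fiber over a point of $\cY_E$. By Lemma \ref{count}, it is attached to the rest of $\Delta$ by a single edge. In both cases, no edge above the given one belongs to a cycle. Therefore $b_1(\Delta)=b_1(\Delta_0)$, where $\Delta_0$ is the inverse image of $\Gamma'_0$. The graph $\Delta_0$ is connected, since each of its components maps onto $\Gamma'_0$ and so contains the arrows.

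By Lemma \ref{count}, there are $d_\varepsilon$ edges above an edge $\varepsilon$ of $\Gamma'_0$. Let $E$ be an exceptional end of $\varepsilon$. The separable closure of $K$ in the completion of $\Frac\R$ at $v_E$ is contained in $K_w=K(f^{1/d_\varepsilon})$. So the number of vertices above $E$ is the largest divisor $n$ of $d_\varepsilon$ such that $f$ is an $n$-th power in that completion. This means that $f/\varpi^{v_E(f)}$ restricts to an $n$-th power on $E\simeq\mathbb P^1$. On an embedded resolution, the divisor of this restriction is congruent modulo $v_E(f)$ to $\sum v_{E'}(f)\,(E\cap E')$, where $E'$ runs over the neighbors of $E$. Hence $n=d_E$. Comparing the Euler characteristics of $\Delta_0$ and $\Gamma'_0$, we get $b_1(\Delta_0)=t_0(f)$. \cqd

\begin{remark}\label{complex}
This section is also valid in characteristic zero, where no flag splits, as the beginning of the proof of Proposition \ref{cover} shows. So $t_0(f)$ is the number of Jordan blocks of a complex curve with the same resolution graph, in agreement with \cite{EN}, Section 14.

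Moreover, $t_0(f)=0$ if and only if $d_\varepsilon=1$ for all edges of $\Gamma_0$. Indeed, fix an arrow and, for any other vertex $E$ of $\Gamma_0$, let $\varepsilon(E)$ be the edge at $E$ pointing to that arrow. Then $t_0(f)=\sum(d_{\varepsilon(E)}-d_E)$, and $d_E$ divides $d_\varepsilon$ for every edge $\varepsilon$ at $E$. The assertion follows by induction, starting from the other arrows.
\end{remark}

\section{Split flags and $F$-jumping numbers}

An infinitely near point $O$ is {\em free} if it lies on exactly one exceptional curve, and {\em satellite} if it lies on two. A {\em curvette} at a free point $O$ is an irreducible $h\in\R$ whose strict transform passes through $O$, is smooth, and is transversal to the exceptional curve. Let $\Oh\subset\Frac\R$ be the local ring at $O$. We choose regular parameters $X_1,X_2$ in it such that $X_1=0$ is the exceptional curve and
\[
h=X_1^{c}X_2 .
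\]
If the $m_i$ are the multiplicities of $h$ at the points preceding $O$, then
\begin{equation}\label{noether}
c=\sum m_i^2,\qquad dX\wedge dY=(\text{unit})\,X_1^{\sum m_i}\,dX_1\wedge dX_2 .
\end{equation}
These follow by intersecting the strict transform of $h$ with the exceptional part of its total transform and with the relative canonical divisor. If the strict transform of a branch passes through $O$ and meets $X_1=0$ with multiplicity $e$, then the branch has multiplicity $e\mult(h)$ and vanishes to order $ec$ along $X_1=0$.

For a rational number $\rho>c$, let $v_\rho$ be the monomial valuation in $X_1,X_2$ with
\[
v_\rho(X_1)=1,\qquad v_\rho(h)=\rho .
\]
It is proportional to $v_E$, where $E$ is the exceptional curve of a weighted blow-up of $O$. The map from this weighted blow-up to $\cX_E$ contracts the exceptional curves preceding $O$ to a point $x$, and is an isomorphism elsewhere. We denote this flag $(E,x)$ by $(O,h,\rho)$. The strict transform of $h$ does not pass through $x$. We may take Laurent monomials in $X_1,X_2$ for the coordinates $\varpi,\tau$, so $w(X_1),w(X_2)$ is a basis of $\ZZ^2$ and $w(h)$ is a primitive vector.

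We call a flag {\em toric} if $\cB$ is the completion of a normal toric surface at a fixed point, with $E$ as one of the two invariant curves.

\begin{lemma}\label{kinds}
Every flag is either toric or of the form $(O,h,\rho)$, where $h$ may be chosen to be any curvette at $O$.
\end{lemma}
\pf Take the shortest sequence of point blow-ups producing $E$. If it has length one, then $\cX_E$ and $E$ are smooth and the flag is toric. Otherwise, let $O$ be the last free center. The later centers are satellite points, so their blow-ups are toric in $X_1,X_2$, whatever the curvette. Hence $v_E$ is proportional to some $v_\rho$. If $(E,x)\neq(O,h,\rho)$, then $\cX_E$ agrees near $x$ with the weighted blow-up. So $x$ is a fixed point of the torus, or a smooth point of both $\cX_E$ and $E$. \cqd

For a toric flag, we let $h\in\cB$ denote the primitive monomial vanishing only along $E$. In both cases, then, the divisor of $h$ on $\spec\cB$ is supported on $E$ and $w(h)$ is primitive. If the divisor of $\gamma\in\cF$ is supported on $E$, then $\gamma^{v_E(h)}/h^{v_E(\gamma)}$ is a unit, so $w(\gamma)\in\ZZ\, w(h)$. It follows that $\gamma$ is a unit of $\cB$ times a power of $h$. In particular, at an unmarked flag,
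\begin{equation}\label{power}
f=(\text{unit of }\cB)\cdot h^{d(E,x)} .
\end{equation}

We next recall the test ideals $\cI(h^\lambda)$ of a series $h\in\M$ (cf. \cite{BMS}). For $\lambda=i/p^n$, this is the smallest ideal $I$ with $h^i\in I^{[p^n]}$. These ideals extend to a decreasing family, indexed by the real numbers $\lambda\geqslant0$, which is constant on a small interval $[\lambda,\lambda+\epsilon)$ for each $\lambda$. A number $\lambda>0$ is an {\em $F$-jumping number} of $h$ if $\cI(h^{\lambda'})\neq\cI(h^\lambda)$ for all $\lambda'<\lambda$. Those in $(0,1]$ with denominator prime to $p$ are, up to sign, the roots of Bitoun's $b$-function \cite{Bi}.

Let $F$ be the Frobenius map on the local cohomology module $\EE=H^2_\M(\R)$. The next lemma is a form of the description of jumping numbers used in \cite{KLZ}.

\begin{lemma}\label{jump}
Let $h\in\M$ be reduced, $q=p^\nu>1$, and $0<\lambda<1$ with $(q-1)\lambda\in\ZZ$. Then $\lambda$ is an $F$-jumping number of $h$ if and only if the operator $\Theta=h^{(q-1)\lambda}F^\nu$ fixes a nonzero element of $\EE$. Every fixed element is killed by $h$.
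\end{lemma}
\pf Since Frobenius is flat on $\R$, the annihilator of $\cI(h^{i/p^n})$ in $\EE$ is the kernel of $h^iF^n$. So $\ker\Theta^j$ is the annihilator of $\cI(h^{\lambda-\lambda/q^j})$. Let $V$ be the annihilator of $\cI(h^\lambda)$. This ideal contains $h$. It has finite colength, since $h^{p^n-1}$ is not divisible by the $p^n$-th power of a prime element. Hence $hV=0$ and $\dim_kV<\infty$.

For each $i\geqslant1$ we have $V=\ker(h^i\Theta^j)$ for all large $j$. Therefore $V$ is stable under $\Theta$. It contains all the fixed elements, since each element of $\EE$ is killed by a power of $h$. By Matlis duality, $\lambda$ is a jumping number if and only if $\Theta$ is not nilpotent on $V$. As $k$ is algebraically closed, this is equivalent to the existence of a nonzero fixed element. \cqd

\begin{proposition}\label{cover}
Suppose that a flag splits. Then it is not toric, and $[K_w:K_x]$ is a power of $p$. If the flag is written as $(O,h,\rho)$, then $h$ has an $F$-jumping number $\lambda<1$ such that $(q-1)\lambda\in\ZZ$, for some power $q>1$ of $p$ dividing $[K_w:K_x]$. In particular, $h$ is singular.

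If $[K_w:K_x]=p$, then $\lambda$ may be chosen so that its denominator is the degree over $K_w$ of the Galois closure of $K_w/K_x$.
\end{proposition}
\pf We work inside an algebraic closure of $\cK$. Let $L$ be the Galois closure of $K_w/K_x$. Put $G=\Gal(L/K_x)$, let $P\subset G$ be the wild inertia group, and let $m=[G:P]$. We have
\[
G=\Gal(\cF L/\cF),\qquad G_w:=\Gal(L/K_w)=\Gal(\cK L/\cK).
\]
Let $z^m=h$, $\cF'=\cF(z)$ and $\cK'=\cK(z)$. Since $w(h)$ is primitive, both extensions have Galois group $\mu_m$. A uniformizer of $K_x$ is a unit of $\cB$ times a power of $h$, so it has an $m$-th root in $\cF'$. Thus $L^P\subset\cF'$, and $G'=\Gal(\cF'L/\cF)$ is an extension of $\mu_m$ by $P$.

The decomposition group $G'_w=\Gal(\cK'L/\cK)$ maps onto $\mu_m$ and onto $G_w$. It follows that $G'=PG'_w$ and $G=PG_w$. The Sylow $p$-subgroup $P_w=P\cap G'_w$ of $G'_w$ maps isomorphically onto that of $G_w$. Hence
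\[
[K_w:K_x]=[P:P_w],
\]
which is a power of $p$, and $P_w\neq P$.

Let $\Phi(P)$ be the Frattini subgroup. The group $P_w\Phi(P)$ is a proper subgroup of $P$, normalized by $P$ and by $G'_w$. So $P/P_w\Phi(P)$ is a nonzero $\FF_p[\mu_m]$-module. Choose a simple quotient of it. This is a field $\FF_q$, with $q=p^\nu$ dividing $[P:P_w]$, on which $\mu_m$ acts by a character $\chi\colon\mu_m\to\FF_q^*$.

Let $\cB'$ be the normalization of $\cB$ in $\cF'$, and let $Z$ be its punctured spectrum. The extension of $\cF'$ with group $\FF_q$ just obtained is \'etale where $f\neq0$, because $L/K$ is separable. It splits completely at the only prime over $E$, because $P_w$ maps to zero. So it defines a nonzero class in $H^1(Z,\FF_q)$, which is an eigenvector of $\mu_m$ with character $\chi^{\pm1}$. Since $F^\nu-1$ is surjective on $\cB'$, the Artin--Schreier sequence identifies $H^1(Z,\FF_q)$ with the set of elements of $H^1(Z,\Oh_Z)$ fixed by $F^\nu$.

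If the flag were toric, $\cB'$ would again be the completion of a normal toric surface. Then $H^1(Z,\Oh_Z)$ would have as a basis the inverses of the monomials in the interior of a cone, and $F^\nu$ would raise them to the $q$-th power. No nonzero element would be fixed, a contradiction.

So the flag is $(O,h,\rho)$. The ring $\cS=\R[z]$ is local and normal. Let $\cX'$ be the normalization of $\cX_E$ in $\Frac\cS$. It has a single point $x'$ over $x$, with completed local ring $\cB'$. Since $\cX'$ is normal and $H^2(\cX',\Oh_{\cX'})=0$, the sequence
\[
0\to H^1(\cX',\Oh_{\cX'})\to H^1(\cX'\setminus x',\Oh_{\cX'})\to H^1(Z,\Oh_Z)\to0
\]
is exact. Its first term is finite dimensional, so $F^\nu-1$ is surjective on it. Hence our class lifts to $H^1(\cX'\setminus x',\FF_q)$, and we may take the lift to be an eigenvector, as $p\nmid m$. By normality, its restriction to the punctured spectrum of $\cS$ is not zero. This gives a nonzero eigenvector, fixed by $F^\nu$, in
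\[
H^2_\M(\cS)=\bigoplus_{0\leqslant a<m}\EE\, z^a .
\]
Write it as $\xi z^a$ and put $\lambda=a/m$. Since $\chi$ takes values in $\FF_q^*$, we have $(q-1)\lambda\in\ZZ$. The invariance under $F^\nu$ reads $h^{(q-1)\lambda}F^\nu\xi=\xi$. As $F^\nu$ fixes no nonzero element of $\EE$, we have $a\neq0$, and Lemma \ref{jump} applies. A smooth curve has no jumping number less than one, so $h$ is singular.

Finally, suppose that $[K_w:K_x]=p$. Then $G$ is a subgroup of the symmetric group on $p$ letters, $P$ has order $p$, and $G/P$ acts faithfully on $P$. The surjection $\mu_m\to G/P$ is bijective, so $\chi$ is injective. Hence $\lambda$ has denominator $m=[L:K_w]$. \cqd

\section{Monodromy vs Milnor number}

The aim of this section is to show that minimal equations behave as in the complex case.

\begin{theorem}[Main Theorem]\label{main}
Let $f\in\M$ be reduced, with $\mu(f)=\tmu(f)$. If $f$ is irreducible, then its monodromy is finite. More generally, if $p\nmid d_\varepsilon$ for all edges $\varepsilon$ of $\Gamma_0$, then $t(f)=t_0(f)$.
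\end{theorem}

The proof rests on the fact that the derivatives of $f$ are small at a split flag. For a flag $(O,h,\rho)$, put $D_i=X_i\,\partial/\partial X_i$.

\begin{lemma}\label{derivative}
Suppose that $\mu(f)<\infty$ and that $(O,h,\rho)$ splits. Write $K_w=k((\pi))$, $f=\varphi(\pi)$ and $\kappa=\ord_\pi(\pi\varphi'/\varphi)$. Then $\kappa\geqslant1$ and
\[
v_\rho(D_if)\geqslant v_\rho(f)+\kappa\rho,\qquad i=1,2 .
\]
\end{lemma}
\pf By Proposition \ref{cover}, $p$ divides $[K_w:K]=\ord\varphi$, so $\kappa\geqslant1$. By (\ref{power}), $w(\pi)$ is a positive rational multiple of $w(h)$. It is an integral multiple, because $w(h)$ is primitive. Thus $v_\rho(\pi)\geqslant\rho$.

The $D_i$ are integral combinations of $\varpi\,\partial/\partial\varpi$ and $\tau\,\partial/\partial\tau$. So they extend continuously to $\cK$ and do not decrease $v_\rho$. The result follows from
\[
\frac{D_if}{f}=\frac{\pi\varphi'(\pi)}{\varphi(\pi)}\cdot\frac{D_i\pi}{\pi}.
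\]
\cqd

\noindent{\bf Proof of Theorem \ref{main}:} By Proposition \ref{blocks}, it is enough to show that no flag splits. Suppose that one does. By Lemma \ref{kinds} and Proposition \ref{cover}, it has the form $(O,h,\rho)$ with $h$ singular.

Put $\delta=D_1X\,D_2Y-D_2X\,D_1Y$. From (\ref{noether}) we get
\[
v_\rho(\delta)=1+\sum m_i+(\rho-c)=\rho+1-\sum m_i(m_i-1)<\rho,
\]
since some $m_i$ is at least two. The chain rule gives
\[
\delta f_X=D_1f\,D_2Y-D_2f\,D_1Y,\qquad \delta f_Y=D_1X\,D_2f-D_2X\,D_1f .
\]
By Lemma \ref{derivative}, both right hand sides have value at least $v_\rho(f)+\rho$. Therefore $v_\rho(f_X)>v_\rho(f)$ and $v_\rho(f_Y)>v_\rho(f)$. So $f\notin\overline{J(f)}$, which contradicts (\ref{minimal}). \cqd

Together with Remark \ref{complex}, the theorem gives the following.

\begin{corollary}
Let $(f)$ be a reduced curve. If a complex curve with the same resolution graph has finite monodromy, then so does $uf$, for every unit $u$ that is general modulo $\M^2$. This applies to every branch.
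\end{corollary}

There is also a global consequence.

\begin{corollary}
Let $C$ be an integral very ample divisor on a smooth projective surface over $k$, with only unibranch singularities. In a general pencil containing $C$, the Jacobian of the generic member has potentially good reduction at the point corresponding to $C$.
\end{corollary}
\pf The rational function defining the pencil is a minimal equation of $C$ at each singular point. In the notation of the proof of Proposition \ref{graph}, the theorem shows that $N$ vanishes on $H^1(\cC_{\overline K})/H^1(C)$, so $W\subset H^1(C)$. Since $C$ is unibranch, $W\cap H^1(C)=0$. Hence $N=0$, and the N\'eron--Ogg--Shafarevich criterion applies. \cqd

\section{Plane branches with infinite monodromy}

For the facts on branches used here we refer to \cite{Ca}. Let $f$ be irreducible, with semigroup of values $S(f)=\langle v_0,\ldots,v_g\rangle$ given by its minimal generators. Put $e_j=\gcd(v_0,\ldots,v_j)$ and $n_j=e_{j-1}/e_j$, and let $I(\cdot,\cdot)$ denote the intersection number.

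The satellite points of $f$ come in $g$ runs, separated by free points. For $1\leqslant j<g$, fix a curvette $f_j$ at the last free point between the runs $j$ and $j+1$. This is a {\em curve of maximal contact} with $f$; the approximate roots, when they exist, are such curves. It is a curvette at each free point between these two runs, and
\[
S(f_j)=\langle v_0/e_j,\ldots,v_j/e_j\rangle,\qquad I(f,f_j)=v_{j+1}.
\]
At the first of these free points, one has $c=n_jv_j/e_j$.

We say that an index $j$, with $1\leqslant j<g$, is {\em critical} if $f_j$ has an $F$-jumping number $\lambda<1$ such that $(q-1)\lambda\in\ZZ$ for some power $q>1$ of $p$ dividing $e_j$.

\begin{theorem}\label{criterion}
Let $(f)$ be a branch.
\begin{enumerate}[{\rm (i)}]
\item If no index is critical, then every equation of $(f)$ has finite monodromy. This is the case if $p\nmid\gcd(v_0,v_1)$.
\item If $j$ is critical and $v_{j+1}\geqslant3e_j^3n_jv_j$, then $(f)$ has an equation with infinite monodromy. More precisely, if $\lambda$ is as above and $q>1$ is the least power of $p$ with $(q-1)\lambda\in\ZZ$, there is an equation with at least $q-1$ Jordan blocks of size two.
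\end{enumerate}
\end{theorem}

The second part depends on a construction that uses the following data. Let $h$ be a curvette at a free point $O$. Let $\lambda=a/m\in(0,1)$ be in lowest terms, with $p\nmid m$. Let $q>1$ be the least power of $p$ with $m\mid q-1$, and put $b=(q-1)(1-\lambda)$. Suppose that $\psi\in\M$, $\theta\in\Oh$ and an integer $l\geqslant0$ satisfy
\begin{equation}\label{datum}
\psi-\theta^q+h^b\theta\in h^{b+1}X_1^{-l}\Oh,\qquad \theta\notin\R+X_2\Oh .
\end{equation}
Let $e$ be a positive multiple of $q$, written as $e=q'e'$ with $q'$ a power of $p$ and $p\nmid e'$. Choose an integer $n$ such that
\begin{equation}\label{choice}
p\nmid n,\qquad nq'\equiv-a \bmod m,\qquad nq'\geqslant q(m-a).
\end{equation}
Then we may define two elements of $1+\M$ by
\[
U=1-h^{nq'(q-1)/(qm)}+\psi\,h^{(nq'-q(m-a))/m},\qquad u=U^{-me'/n}.
\]

\begin{proposition}\label{construction}
Let $\rho>\max\{c,l/\lambda\}$ be rational. If $f\in\M$ satisfies $\mu(f)<\infty$ and
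\[
v_\rho(f-uh^e)\geqslant(e+nq'/m)\,\rho,
\]
then $t(f)\geqslant q-1$.
\end{proposition}

Its proof is given in the next section. To apply it, we need two lemmas.

\begin{lemma}\label{data}
If $\lambda$ is an $F$-jumping number of $h$, then (\ref{datum}) has a solution with $l=c(b+1)$.
\end{lemma}
\pf The curve $h$ is singular, so no smooth branch passes through $O$, and $X$ is a unit of $\Oh$ times a power of $X_1$. The annihilator of $h^i$ in $\EE$ is
\[
\R[1/X]\big/\bigl(\R+h^i\R[1/X]\bigr),
\]
where $\gamma$ corresponds to the class of $\gamma/h^i$. By Lemma \ref{jump}, $\Theta$ fixes the class of some $\theta_0/h$, with $\theta_0\in\R[1/X]$ and $\theta_0\notin\R+h\R[1/X]$. Since $q-(q-1)\lambda=b+1$, this means that
\[
\theta_0^q-h^b\theta_0\equiv\psi \bmod h^{b+1}\R[1/X],\qquad\text{for some }\psi\in\R .
\]
As $b\geqslant1$, the class of $\theta_0$ modulo $h$ is integral over $\R/h\R$, whose normalization is $\Oh/X_2\Oh$. So there is $\theta\in\Oh$ congruent to $\theta_0$ modulo $X_2\Oh[1/X_1]$, and $\theta\notin\R+X_2\Oh$. Since $q\geqslant b+1$,
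\[
\psi-\theta^q+h^b\theta\in\Oh\cap X_2^{b+1}\Oh[1/X_1]=X_2^{b+1}\Oh=h^{b+1}X_1^{-c(b+1)}\Oh .
\]
Finally, let $\alpha\in k$ be the value of $\theta$ at $O$. Replacing $\theta$ by $\theta-\alpha$ and $\psi$ by $\psi-\alpha^q+\alpha h^b$, we get $\psi\in\M$. \cqd

\begin{lemma}\label{perturb}
If $f\in\M$ is reduced and $M\geqslant1$, there is $u'\in1+\M^M$ with $\mu(u'f)<\infty$.
\end{lemma}
\pf We may assume that $p\nmid M$. Take $u'=(1+\alpha X^M)(1+\beta Y^M)$ with $\alpha,\beta\in k$. Then $J(u'f)$ is generated by
\[
A=(1+\alpha X^M)f_X+M\alpha X^{M-1}f,\qquad B=(1+\beta Y^M)f_Y+M\beta Y^{M-1}f .
\]
A common prime factor of $A$ and $B$ does not divide $f$, because $f,f_X,f_Y$ have no common factor. For all but finitely many $\alpha$, we have $A\neq0$, and $Y\nmid A$ unless $Y\mid f$. Fix such an $\alpha$. A prime factor of $A$ that does not divide $f$ does not divide $Y^{M-1}f$ either, so it divides $B$ for at most one $\beta$. Hence a general $\beta$ works. \cqd

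\noindent{\bf Proof of Theorem \ref{criterion}:} (i) Suppose that an equation, which we call $f$ again, has infinite monodromy. By Propositions \ref{blocks} and \ref{cover} and Lemma \ref{kinds}, some flag $(O,h,\rho)$ splits, where $h$ is any curvette at $O$. The flag is unmarked, so $f$ passes through $O$. The first exceptional curve is contracted to $x$, so (\ref{power}) gives $d(E,x)=\mult(f)/\mult(h)$.

Let $j$ be the number of runs of satellite points preceding $O$. As $h$ is singular, $j\geqslant1$. If $j=g$, then $f$ is itself a curvette at $O$ and $d(E,x)=1$, which is excluded by (\ref{divides}). So $j<g$, we may take $h=f_j$, and $d(E,x)=e_j$. By Proposition \ref{cover} and (\ref{divides}), the index $j$ is critical.

(ii) Put $h=f_j$ and $e=e_j$, and let $O$ be the first free point after the $j$-th run. After changing coordinates and multiplying by units, we may assume that $f$ and $h$ are Weierstrass polynomials in $Y$ with degrees equal to their multiplicities. Write
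\[
f=h^e+a_1h^{e-1}+\cdots+a_e,\qquad a_i\in k[[X]][Y],\quad \deg_Ya_i<\deg_Yh .
\]
The irreducible factors of a nonzero $a_i$ have smaller multiplicity than $h$, so they do not pass through $O$. Thus $a_i$ is a unit of $\Oh$ times a power $X_1^{\alpha_i}$, and $\alpha_e=I(f,h)=v_{j+1}$. The Newton polygon of $f$ in $X_1,X_2$ is spanned by $(ce,e)$ and the points $(\alpha_i+c(e-i),e-i)$. Since the strict transform of $f$ is irreducible, this polygon is the single segment from $(ce,e)$ to $(v_{j+1},0)$. Therefore $\alpha_i\geqslant iv_{j+1}/e$.

Take $\psi,\theta,l$ from Lemma \ref{data} and put $\rho=cq(q-1)$. Since $b+1\leqslant q-1$ and $\lambda\geqslant1/(q-1)$, we have $\rho>\max\{c,l/\lambda\}$. The congruence in (\ref{choice}) has two solutions with $m\leqslant n<3m$, and at least one of them is prime to $p$. For it, (\ref{choice}) holds and $nq'/m<3e$. Our hypothesis gives
\[
v_{j+1}/e\geqslant3e^3c\geqslant(3e+1)\,e(e-1)\,c\geqslant(3e+1)\rho .
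\]
Hence
\[
v_\rho(f-h^e)\geqslant e\rho+(v_{j+1}/e-\rho)\geqslant(e+nq'/m)\rho .
\]
Apply Lemma \ref{perturb} to $uf$, with $M$ large. Then Proposition \ref{construction} gives $t(u'uf)\geqslant q-1$. \cqd

\begin{corollary}
In every characteristic $p>0$ there are irreducible series $f$, with $\mu(f)<\infty$, for which $t(f)$ is arbitrarily large.
\end{corollary}
\pf Let $q=p^\nu\geqslant3$ and $h=Y^q+X^{q+1}+(XY)^{q-1}$. This is a branch with semigroup $\langle q,q+1\rangle$. The operator $hF^\nu$ fixes the class of $1/(XY)$ in $\EE$, so $1/(q-1)$ is an $F$-jumping number of $h$. For large $M$, the series $h^q+X^MY$ is a branch with semigroup $\langle q^2,q(q+1),Mq+q+1\rangle$, having $h$ as its curve $f_1$. By the theorem, it has an equation with at least $q-1$ Jordan blocks. \cqd

When $f_1$ is an ordinary cusp, Lemma \ref{derivative} and Proposition \ref{construction} give matching bounds.

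\begin{theorem}\label{cusp}
Let $S=\langle2e,3e,v\rangle$, where $e\geqslant2$, $v>6e$ and $\gcd(e,v)=1$.
\begin{enumerate}[{\rm (i)}]
\item If $p\nmid e$ or $p\not\equiv1\bmod3$, then every equation of every branch with semigroup $S$ has finite monodromy.
\item Suppose that $p\equiv1\bmod3$, $p\mid e$ and $p^2\nmid e$. Then some branch with semigroup $S$ has an equation with infinite monodromy if and only if $v>6e+p$.
\end{enumerate}
\end{theorem}
\pf If $S(f)=S$, the local ring of $f_1$ is isomorphic to $k[[T^2,T^3]]$, so we may assume that $f_1=h=Y^2-X^3$. Let $O$ be the first free point of $h$ after its satellite point. Here $c=6$, and we may take $X_1=Y/X$. With $\omega=X^3/Y^2$, which has value $1$ at $O$, we have
\[
X=X_1^2\omega,\qquad Y=X_1^3\omega,\qquad X_2=\omega^2(1-\omega).
\]

(i) Give $X$ and $Y$ the degrees $2$ and $3$. The degrees occurring in $\EE$ are $-5,-7,-8,\ldots$. Let $\lambda<1$ be a jumping number of $h$ with $(q-1)\lambda\in\ZZ$, where $q=p^\nu>1$, and let $\xi\neq0$ be fixed by $\Theta$. On homogeneous elements, $\Theta$ multiplies the number $\deg+6\lambda$ by $q$. Hence $\xi$ is homogeneous of degree $-6\lambda$. This forces $\lambda=5/6$, and so $p\geqslant5$.

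If $p\equiv5\bmod6$, then $\nu\geqslant2$, and $\Theta\xi$ is a multiple of $F^{\nu-1}(h^{(5p-1)/6}F\xi)$. The element in parentheses has degree $-1$, so it is zero, a contradiction. Thus the index $1$ can be critical only if $p\mid e$ and $p\equiv1\bmod3$, and Theorem \ref{criterion} applies.

(ii) Suppose that $S(f)=S$ and $t(f)>0$. As in the proof of Theorem \ref{criterion}, a flag $(O',h,\rho)$ splits, where $O'$ is a free point between the two runs, and $d(E,x)=e$. Since $X_1$ and some $X_2/X_1^i$ are coordinates at $O'$, this flag is also $(O,h,\rho)$, with $\rho>6$.

As $p^2\nmid e$, we have $[K_w:K_x]=p$. By Proposition \ref{cover} and the proof of (i), the Galois closure $L$ of $K_w/K_x$ has degree $6$ over $K_w$. Let $\beta\geqslant1$ be the ramification break of the wild inertia group of $L/K_x$, which has order $p$. If $\mathfrak d$ is the exponent of the different of $K_w/K_x$, then computing the different of $L/K_x$ in two ways gives
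\[
6\mathfrak d+5=(\beta+1)(p-1)+5p .
\]
Since $K_x/K$ is tame, the number $\kappa$ of Lemma \ref{derivative} is $\mathfrak d-(p-1)=\beta(p-1)/6$. That lemma yields
\[
v_\rho(D_1f)\geqslant\Bigl(e+\frac{p-1}6\Bigr)\rho>6e+p-1 .
\]
On the other hand, the restriction of $f$ to $X_2=0$ has order $I(f,h)=v$, which is prime to $p$. So the monomial $X_1^v$ occurs in $D_1f$, and $v_\rho(D_1f)\leqslant v$. Therefore $v\geqslant6e+p$, and equality is impossible because $p\nmid v$.

Conversely, suppose that $v>6e+p$. Write $p=6b+1$ and take $\lambda=5/6$ and $q=p$. Truncating the expansion of $\omega^{-2b-1}$ in powers of $1-\omega$, we find
\[
Q(\omega):=\omega^{2b+1}\sum_{i=0}^{b-1}\binom{2b+i}{i}(1-\omega)^i\ \equiv\ 1-\binom{3b}{b}X_2^b \mod X_2^{b+1}.
\]
The coefficient $\binom{3b}b$ is the Hasse invariant of $y^2=x^3+1$, and it is nonzero in $k$ because $3b<p$. Choose $\gamma\in k$ with $\gamma^{1-p}=\binom{3b}b$, and put
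\[
\theta=\gamma X_1,\qquad \psi=\gamma^pX_1^pQ(\omega).
\]
The exponents $i$ of $\omega$ in $Q$ lie between $2b+1$ and $3b$, and $X_1^p\omega^i=X^{3i-p}Y^{p-2i}$. So $\psi\in\M$. Moreover,
\[
\psi-\theta^p+h^b\theta\in X_1^pX_2^{b+1}\Oh=h^{b+1}X_1^{-5}\Oh,
\]
and $\theta\notin\R+X_2\Oh$ because $1\notin S(h)$. Thus (\ref{datum}) holds with $l=5$, and (\ref{choice}) holds with $n=1$.

Take $f=h^e+X^iY^j$ with $2i+3j=v$. Its strict transform meets the exceptional curves only at $O$, where it is given by $X_2^e+X_1^{v-6e}\omega^{i+j}$. So $f$ is a branch with semigroup $S$. For $\rho=6v/(6e+p)>6$ we have $v_\rho(f-h^e)=v=(e+p/6)\rho$. Lemma \ref{perturb} and Proposition \ref{construction} give an equation of $(f)$ with at least $p-1$ Jordan blocks. \cqd

\begin{example}
Let us return to Example \ref{seven}, where $p=e=7$ and $v=50$. The ideal $\langle f\rangle+J(f)=\langle h^7,X^{24}\rangle$ equals $J((1+Y)f)$. So $(1+Y)f$ is a minimal equation, with Milnor number $336$, and its monodromy is finite by Theorem \ref{main}.

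The equation $\tilde f=(1+X^2Y-3h)f$ has $\tilde f_Y=(X^2+Y)f$, from which one finds $\mu(\tilde f)=336+23=359$. In the proof above we have $b=1$, $\gamma^{-6}=3$, $U=1-h+\gamma^7X^2Y$ and $u=U^{-6}$. The substitution $(X,Y)\mapsto(\gamma^2X,\gamma^3Y)$ turns $\tilde f$ into a constant multiple of
\[
U(h^7+\gamma^8X^{25})=u\,U^7(h^7+\gamma^8X^{25}).
\]
This series satisfies the hypothesis of Proposition \ref{construction} with $\rho=300/49$. Hence $t(\tilde f)\geqslant6$.
\end{example}

\section{Proof of Proposition \ref{construction}}

We will show that the flag $(E,x)=(O,h,\rho)$ is unmarked and that $q$ divides $[K_w:K_x]$. The result then follows from Proposition \ref{blocks}(i).

Let $z^m=h$. As in Section 3, put $\cS=\R[z]$, $\cF'=\cF(z)$ and $\cK'=\cK(z)$. Let $\cX'$ be the normalization of $\cX_E$ in $\Frac\cS$, and let $E'$ be the inverse image of $E$. Since $[\cK':\cK]=m$, there is a single point $x'$ over $x$, and $E'$ has a single branch there. Let $\cB'$ be the completed local ring at $x'$. We write $\wp(T)=T^q-T$ and
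\[
\phi=\psi\,z^{-q(m-a)} .
\]

\noindent{\bf Claim 1:} {\em The polynomial $\wp(T)-\phi$ has a root in $\cK'$.}\smallskip

We have $(q-1)(m-a)=mb$ and $z^{-q(m-a)}=z^ah^{-b-1}$. So (\ref{datum}) gives
\[
\phi':=\phi-\wp(z^{a-m}\theta)=z^ah^{-b-1}(\psi-\theta^q+h^b\theta)\in z^aX_1^{-l}\Oh .
\]
Hence $v_\rho(\phi')\geqslant\lambda\rho-l>0$, and the claim follows from Hensel's lemma.\medskip

\noindent{\bf Claim 2:} {\em The polynomial $\wp(T)-\phi$ has no root in $\Frac\cS$.}\smallskip

If $T_0$ were such a root, then $T_1=z^{m-a}T_0$ would satisfy $T_1^q-h^bT_1=\psi$, so it would belong to the normal ring $\cS$. Reducing to $\cS/z\cS=\R/h\R\subset\Oh/X_2\Oh$ and using (\ref{datum}), we would get $T_1^q=\psi=\theta^q$ in this ring. Then $\theta\in\R+X_2\Oh$, contrary to (\ref{datum}).\medskip

\noindent{\bf Claim 3:} {\em The polynomial $\wp(T)-\phi$ is irreducible over $\cF'$.}\smallskip

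Its Galois group is a subgroup of $\FF_q$. The automorphism $z\mapsto\zeta z$ of $\cF'$, for $\zeta\in\mu_m$, multiplies $\phi$ by $\zeta^a$. So this subgroup is stable under multiplication by $\mu_m$. Since $\FF_q=\FF_p[\mu_m]$, it is either $\FF_q$ or zero. Suppose that it is zero.

The equation $\wp(T)=\phi$ defines an $\FF_q$-torsor on the open set $z\neq0$ of $\cX'$. Near $E'\setminus x'$, the elements of $\Oh$ are regular and $X_1$ vanishes only along $E'$. As $v_\rho(\phi')>0$, the function $\phi'$ is regular there and vanishes on $E'\setminus x'$. Hence the torsor extends over a neighborhood of $E'\setminus x'$, which contains the strict transform of $z=0$, and it is trivial on $E'\setminus x'$. By our assumption it is trivial over $\cF'$, so it extends over $x'$ as well.

We thus have a torsor on all of $\cX'$. It is trivial on $E'$, because $E'$ has only one branch at $x'$. Since $\cX'$ is proper over the complete local ring $\cS$, proper base change shows that it is trivial on $\cX'$. This contradicts Claim 2.\medskip

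It remains to see that this extension comes from an extension of $K$. Write $f=uh^e(1+\epsilon)$. By hypothesis $v_\rho(\epsilon)\geqslant v_\rho(z^{nq'})$. On $\spec\cB'$, the function $\epsilon/z^{nq'}$ has no poles outside $E'$, so $\epsilon\in z^{nq'}\cB'$ by normality. In particular, $1+\epsilon$ is a unit and the flag is unmarked.

Taking roots congruent to $1$ modulo the maximal ideal, put
\[
\sigma=U^{-1/n}z^{q'}(1+\epsilon)^{1/(me')}\in\cB' .
\]
Then $\sigma^{me'}=f$. The definition of $U$ says that $Uz^{-nq'}=\phi+\wp(z^{-nq'/q})$, so
\[
\sigma^{-n}\equiv\phi+\wp(z^{-nq'/q}) \mod \cB' .
\]
Since $\wp$ is surjective on $\cB'$, the elements $\sigma^{-n}$ and $\phi$ differ by an element of $\wp(\cF')$. By Claims 1 and 3, the equation $\wp(T)=\sigma^{-n}$ has a root $T_0\in\cK'$ of degree $q$ over $\cF'$.

The field $K(\sigma,T_0)$ is a finite separable extension of $K$. Let $L$ be a finite Galois extension of $K$ containing it and $K_w$. The subgroup $\Gal(\cK'L/\cK')$ of $\Gal(\cF'L/\cF')$ fixes $T_0$, so its index is divisible by $q$. The extensions $\cF'/\cF$ and $\cK'/\cK$ are Galois of degree prime to $p$. Hence this index has the same $p$-part as
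\[
\frac{[\cF L:\cF]}{[\cK L:\cK]}=[K_w:K_x].
\]
Therefore $q$ divides $[K_w:K_x]$, as we wanted. \cqd

\end{document}
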